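# Perverse Equivalences for Unipotent Blocks with Cyclic Defect Groups: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Craven attached to each unipotent character $\chi$ a number $\pi(\chi)$, conjecturally its degree in the cohomology of a Deligne–Lusztig variety. He proved that, outside types $E_7$ and $E_8$, a unipotent block with cyclic defect group is perversely equivalent to its Brauer correspondent, with perversity function $\pi$. We give a short proof of this theorem. The equivalence is built by sliding leaves along the Brauer tree. The inequalities that this requires come from one closed formula for $\pi$, which serves both classical and exceptional groups and leaves twelve character degrees to be evaluated by hand.

## 1. Introduction

The geometric version of Broué's conjecture predicts a perverse equivalence between a unipotent block with abelian defect group and its Brauer correspondent. In [Cr1], Craven proposed a formula for the perversity function and confirmed the prediction for the Brauer trees then known. Our purpose is to simplify that proof. We first recall his function, in a form that applies to rational functions.

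Write $\mathbf e(x)=\exp(2\pi \mathrm i x)$, fix a rational number $t>0$, and put $\zeta=\mathbf e(t)$. Let $\mathcal F$ be the group of non-zero $f\in\mathbb C(q)$ whose zeroes and poles in $\mathbb C^\times$ are roots of unity. Let $a(f)$ be the order of $f$ at $0$, and $A(f)$ its degree.

**Definition 1.1.** For $f\in\mathcal F$, set
$$\pi(f)=t\bigl(a(f)+A(f)\bigr)+\sideset{}{'}\sum_{0\le s\le t}\operatorname{ord}_{\mathbf e(s)}f,$$
where the prime means that the terms $s=0$ and $s=t$ are halved.

Thus $\pi(fg)=\pi(f)+\pi(g)$, and $\pi$ is zero on constants and non-negative on polynomials.

Let $G=G(q)$ be a finite group of Lie type with irreducible root system, and let $\ell$ be a prime other than the defining characteristic. We take $t=1/d$, where $d$ is the order of $q$ modulo $\ell$. For the Ree and Suzuki groups, $\ell$ singles out a factor of a cyclotomic polynomial over $\mathbb Q(\sqrt2)$ or $\mathbb Q(\sqrt3)$, and $t$ is least such that $\zeta$ is a zero of that factor; if $\ell\mid q^2-1$ we take $t=1/2$.

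For a unipotent character $\chi$ in the block with $d$-cuspidal pair $(L,\lambda)$, put
$$\pi(\chi)=\pi(\operatorname{Deg}\chi/\operatorname{Deg}\lambda),$$
where $\operatorname{Deg}$ is the generic degree. This is the number $(B_d(\chi)-B_d(\lambda))/d$ of [Cr1].

If $\chi$ is a non-exceptional vertex of a Brauer tree, its *parent* is the next vertex on the path to the exceptional vertex. The edge from $\chi$ to its parent, and the corresponding simple module, are both written $S_\chi$.

**Theorem 1.2** (Craven [Cr1]). *Suppose that $G$ is not of type $E_7$ or $E_8$. Let $B$ be a unipotent $\ell$-block of $G$ with cyclic defect group, and let $b$ be its Brauer correspondent. Then $\pi(\chi)$ is a non-negative integer for every unipotent character $\chi$ of $B$, and there is a perverse equivalence $D^b(B)\to D^b(b)$ in which $S_\chi$ has perversity $\pi(\chi)$.*

This is what the geometric version of Broué's conjecture, as formulated in [Cr1], predicts for $B$. As in that paper, the equivalence is constructed algebraically and is not identified with a cohomology complex.

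Section 2 determines the parity of $\pi$. Section 3 reduces the theorem to two assertions: $\pi$ is non-negative, and it increases towards the exceptional vertex. After a comparison with earlier work in Section 4, we prove the closed formula in Section 5 and deduce the two assertions in Sections 6 and 7.

Like [Cr1], we take from the literature the theory of unipotent blocks, the character degrees and the shapes of the trees. We also quote the rule for mutating a Brauer tree at one leaf. No lemma or theorem of [Cr1] or its sequel [Cr2] is assumed.

Algebras are over an algebraically closed field of characteristic $\ell$. We write $f\doteq g$ if $f/g$ is a non-zero constant, and $x_+=\max(x,0)$.

## 2. Integrality and Parity

In this section we show that $\pi$ takes integer values whose parity alternates along the tree. If $L=G$ then the defect group is central, $B=b$ and $\pi=0$, so we assume that $L\neq G$. We use two standard facts (see [BMM, §§3, 5] and [CDR]).

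* **(U1)** The unipotent characters of $B$ are exactly its non-exceptional characters, and $R_L^G(\lambda)=\sum_\chi\varepsilon_\chi\chi$, summed over these characters, with $\varepsilon_\chi=\pm1$.
* **(U2)** The value of $\operatorname{Deg}\chi/\operatorname{Deg}\lambda$ at $\zeta$ is a non-zero real number of sign $\varepsilon_\chi$.

Let $\delta(\chi)$ be the distance from $\chi$ to the exceptional vertex.

**Proposition 2.1.** *Each $\pi(\chi)$ is an integer, $(-1)^{\pi(\chi)}=\varepsilon_\chi$, and the parity of $\pi(\chi)+\delta(\chi)$ is independent of $\chi$.*

*Proof.* Up to a positive constant, $f=\operatorname{Deg}\chi/\operatorname{Deg}\lambda$ is a product of integer powers of $q$, $q\pm1$ and quadratics $q^2-2cq+1$ with $-1<c<1$. Checking each factor, we find
$$f(\mathbf e(s))=\mathrm i^{\operatorname{ord}_1f}\,\mathbf e\bigl(s(a(f)+A(f))/2\bigr)\,g(s),$$
where $g$ is real and is positive for small $s>0$. The function $g$ changes sign exactly at its zeroes and poles of odd order. Hence $f(\zeta)$ is a positive multiple of $\mathbf e(\pi(f)/2)$, and (U2) gives the first two claims.

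As $L$ is a proper $d$-split Levi subgroup, the centre of its dual has a rational element of order $\ell$. Let $\eta$ be the corresponding linear character of $L$. Then $R_L^G(\eta\lambda)$ has no unipotent constituent, and it agrees with $R_L^G(\lambda)$ on $\ell$-regular elements [CE].

So $\Delta=R_L^G(\lambda)-R_L^G(\eta\lambda)$ is orthogonal to all projective characters, and $\langle\Delta,\chi\rangle=\varepsilon_\chi$. The two ends of an edge sum to a projective character, where the exceptional vertex stands for the sum of the exceptional characters. Therefore $\langle\Delta,-\rangle$ changes sign along every edge, which is the last claim. ∎

## 3. Perverse Equivalences by Sliding Leaves

In this section we construct the equivalences, for an arbitrary Brauer tree algebra.

**Definition 3.1.** Let two algebras have simple modules $S_\chi$ and $T_\chi$, indexed by the same set, and let $p$ be a function from that set to $\mathbb Z_{\ge0}$. A derived equivalence $F$ between them is *perverse with perversity $p$* if, for each $\chi$, the composition factors of the cohomology of $F(S_\chi)$ are:

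* one copy of $T_\chi$, in degree $-p(\chi)$;
* copies of modules $T_\psi$, in degrees $-i$ with $p(\psi)<i\le p(\chi)$.

Write $P_\chi$ for the projective cover of $S_\chi$. We orient the cyclic orders so that, when $S_\psi$ follows $S_\chi$ at a vertex, there is an irreducible map of projectives $P_\chi\to P_\psi$. The next lemma is the mutation rule for a leaf ([Ka]; [Ai, Theorem 2.2], applied to the opposite algebra).

**Lemma 3.2.** *Let $\chi$ be a non-exceptional leaf with parent $v$, and suppose that $S_\psi\ne S_\chi$ follows $S_\chi$ at $v$. The complex $P_\chi\to P_\psi$ in degrees $-1,0$, together with the indecomposable projectives other than $P_\chi$ in degree $0$, forms a tilting complex. Its endomorphism algebra is the Brauer tree algebra obtained by detaching $S_\chi$ from $v$ and attaching it to the other end of $S_\psi$. Labels and multiplicities are unchanged.*

We call this *sliding $\chi$ along $S_\psi$*. By the *star* we mean the tree with the same number of edges and the same multiplicity in which every edge meets the exceptional vertex.

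**Theorem 3.3.** *Let $\Lambda$ be a Brauer tree algebra, and let $p$ be a function from its non-exceptional vertices to $\mathbb Z_{\ge0}$ such that*

1. *$p(\chi)<p(\psi)$ whenever the parent $\psi$ of $\chi$ is non-exceptional;*
2. *the parity of $p(\chi)+\delta(\chi)$ is independent of $\chi$.*

*Then there is a perverse equivalence with perversity $p$ from $\Lambda$ to the algebra of the star.*

*Proof.* We use induction on $\max p-\min p$. If $p$ is constant then the tree is the star, by (1), and a shift will do.

Otherwise let $j=\min p$ and $I=p^{-1}(j)$. By (1), the members of $I$ are leaves. Colour the vertices alternately black and white; by (2) we may do so with all of $I$ white.

*The slides.* Let $v$ be the parent of a member of $I$. Some edge at $v$ does not lead to $I$, since otherwise these edges would form the whole tree and $p$ would be constant. So, as long as $v$ has neighbours in $I$, one of them, say $\chi$, has its edge followed by an edge $S_{\chi^+}$ with $\chi^+\notin I$. Slide $\chi$ along this edge.

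The leaf $\chi$ now hangs from a white vertex $w\notin I$. Since every slide starts at a black vertex, $\chi$ plays no further part. Continue until each member of $I$ has been slid once, and call the resulting algebra $\Lambda'$.

Put $p'=j+1$ on $I$ and $p'=p$ elsewhere. Each slide changes the parity of $\delta(\chi)$, so $p'$ satisfies (2). If the new parent $w$ is non-exceptional, then $p(w)>j$ and $p(w)\equiv j \pmod 2$, so $p(w)>j+1$. Hence $p'$ satisfies (1). By induction there is a perverse equivalence $F'$ from $\Lambda'$ to the star, with perversity $p'$.

*The composite.* The slides give an equivalence $E:D^b(\Lambda)\to D^b(\Lambda')$. Its inverse sends $P'_\psi$ to $P_\psi$ for $\psi\notin I$, and $P'_\chi$ to $P_\chi\to P_{\chi^+}$ for $\chi\in I$. The multiplicity of $S'_\psi$ in $H^n(E(S))$ is $\dim\operatorname{Hom}(E^{-1}P'_\psi,S[n])$. Therefore:

* for $\chi\in I$, we have $E(S_\chi)=S'_\chi[-1]$;
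* for $\psi\notin I$, the object $E(S_\psi)$ is a module whose factors are one $S'_\psi$ and some $S'_\chi$ with $\chi\in I$.

Let $F=F'E$. For $\chi\in I$ the value $p'(\chi)$ is minimal, so $F'(S'_\chi)=T_\chi[j+1]$ and $F(S_\chi)=T_\chi[j]$.

For $\psi\notin I$, the object $F(S_\psi)$ is an iterated extension of $F'(S'_\psi)$ and objects $T_\chi[j+1]$ with $\chi\in I$. The factors coming from $F'(S'_\psi)$ are permitted by Definition 3.1 because $p\le p'$ and $p(\psi)=p'(\psi)$. The others are permitted because $p(\chi)<j+1\le p(\psi)$. Finally, $T_\psi$ occurs only once among all these pieces, so it survives in the long exact sequences. ∎

The Brauer correspondent $b$ is Morita equivalent to the algebra of the star. By Proposition 2.1 and Theorem 3.3, it remains to prove the following.

* **(M)** If $\chi$ has a unipotent parent $\psi$, then $\pi(\chi)<\pi(\psi)$.
* **(P)** $\pi(\chi)\ge0$ for all $\chi$.

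## 4. Comparison with Earlier Work

In this section we say where the ideas come from and which steps have been removed.

The interpretation of $\pi$ as a complex argument, used in Proposition 2.1, is Craven's. So is the statement of Theorem 3.3. In [Cr1] it is derived from Rickard's equivalence [Ri] by analysing an algorithm on uniserial modules. There it has the further hypothesis that $p$ is at least Rickard's perversity function, and checking this takes up much of the work on classical groups. That hypothesis is dropped in [Cr2].

Building perverse equivalences from two-term tilts is due to Chuang and Rouquier [CR], whose description of the effect on Brauer trees is reported in [DS]. Aihara [Ai] reaches the star by mutations. Our induction is an instance of their method in which only leaves move.

For (M), the paper [Cr1] has separate abacus arguments for the different classical series and values of $d$, and it evaluates $\pi$ at every vertex of every exceptional tree. The idea of using the Hecke algebra parameters of Broué and Malle [BM] to control $\pi$ in classical groups is from [Cr2], and Proposition 5.2 is a version of it. What we add is formula (5.1), which gives (M) by a termwise comparison for arbitrary roots of unity, and a single treatment of all classical series.

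The papers [Cr2] and [CDR] go beyond Theorem 1.2. They treat other values of $t$, identify the bijection of simple modules, and settle $E_7$ and $E_8$. We do not reprove those extensions.

**Remark 4.1.** Craven's algorithm is designed to send simple modules to their Green correspondents in the stable category. This is not needed for Theorem 1.2, but it can be recovered. Let $D$ be the defect group, and let $\ell$ be large, so that $\ell$ is odd and $C_G(x)=L$ for $1\ne x\in D$. Then Green correspondence is a stable equivalence $\Gamma$.

The boundary of the stable Auslander–Reiten quiver of $b$ is the $\Omega$-orbit of a simple module $T$, so $F$ and $\Gamma$ differ on objects by some $\Omega^r$. If $r$ is even, we remove the difference by rotating the star.

To see that $r$ is even, use the stable Grothendieck group $\mathbb Z/|D|$. All simple $b$-modules have the same class $[T]$, a generator, and $\Omega$ acts as $-1$. Take $\chi$ with $\pi(\chi)$ minimal, so that $\chi$ reduces to $S_\chi$ and $[F(S_\chi)]=\varepsilon_\chi[T]$. On elements with $\ell$-part in $D\setminus\{1\}$, the character $\chi$ agrees with ${}^*R_L^G(\chi)$, which is $\varepsilon_\chi$ times the sum of the $N_G(D)$-conjugates of $\lambda$. Hence the $b$-part of the restriction of $\chi$ differs from $\varepsilon_\chi$ times a lift of $T$ by a virtual projective character. So $[\Gamma(S_\chi)]=\varepsilon_\chi[T]$ as well, and $r$ is even.

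## 5. A Closed Formula for $\pi$

In this section we prove the inequalities behind (M) and (P). Put
$$N(x)=\tfrac12\bigl(\lfloor x\rfloor+\lceil x\rceil\bigr),\qquad ((x))=x-N(x).$$
The function $N$ is weakly increasing. For $x<y$, the difference $N(y)-N(x)$ counts the integers in $[x,y]$, with the endpoints counted half. The sawtooth function $((x))$ is odd, has period $1$, and vanishes on $\frac12\mathbb Z$.

A *monomial* is an expression $u=\mathbf e(\alpha)q^v$ with $\alpha\in\mathbb Q$ and $v\in\mathbb Z$. We set $\gamma=\alpha+vt$, so that $u(\zeta)=\mathbf e(\gamma)$.

**Lemma 5.1.** *For a monomial $u\ne1$,*
$$\pi(1-u)=2\bigl(N(\gamma)-N(\alpha)\bigr)_++((\gamma))-((\alpha)).$$

*Proof.* Both sides vanish if $v=0$. Otherwise $a(1-u)+A(1-u)=v$, and $\mathbf e(s)$ is a zero of $1-u$, necessarily simple, exactly when $\alpha+vs\in\mathbb Z$. Hence $\pi(1-u)=\gamma-\alpha+|N(\gamma)-N(\alpha)|$. Now substitute $x=N(x)+((x))$ for $x=\gamma$ and $x=\alpha$. ∎

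**Proposition 5.2.** *Let $u_1,\dots,u_e$ be monomials whose values at $\zeta$ are the $e$ distinct $e$th roots of unity, and put*
$$s_i=\prod_{k\ne i}(1-u_i/u_k).$$
*If $u_i=q^ru_j$ with $r>0$, then $\pi(s_i)>\pi(s_j)$.*

*Proof.* Apply Lemma 5.1 to each factor. As $k$ varies, $\gamma_i-\gamma_k$ runs through $\frac1e\mathbb Z/\mathbb Z$, so $\sum_k((\gamma_i-\gamma_k))=0$. This leaves
$$\pi(s_i)=2\sum_{k=1}^e\bigl(N(\gamma_i-\gamma_k)-N(\alpha_i-\alpha_k)\bigr)_+-\sum_{k=1}^e((\alpha_i-\alpha_k)),\tag{5.1}$$
the terms $k=i$ being zero. Choose $\alpha_i=\alpha_j$, so that $\gamma_i=\gamma_j+rt$. The second sum is then the same for $i$ and $j$. Each term of the first sum is at least as large for $i$ as for $j$, and the term $k=j$ is strictly larger because $N(rt)>0$. ∎

**Lemma 5.3.** *Let $\tau=\pm q^m$, with $m>0$ and $\tau(\zeta)=1$. Let $w=\pm q^v$, with $w\ne1$ and $\tau w\ne1$. Then*
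$$\pi\Bigl(\frac{1-\tau w}{1-w}\Bigr)\ge0,$$
*and the value is $2mt$ if $v\ge0$.*

*Proof.* We have $\tau=\mathbf e(-mt)q^m$. Passing from $w$ to $\tau w$ therefore fixes $\gamma$ and replaces $\alpha$ by $\alpha-mt$, and both $\alpha$ and $\alpha-mt$ lie in $\frac12\mathbb Z$. By Lemma 5.1 the value is $2(y+mt)_+-2y_+$, where $y=N(\gamma)-N(\alpha)$. If $v\ge0$ then $y\ge0$. ∎

## 6. The Classical Groups

In this section we prove (M) and (P) for all classical series at once. We regard type $A_1$ as $C_1$.

A unipotent character is labelled by a $\beta$-set $X$ or a symbol $\{X,Y\}$. We record the label as a set $Z$ of monomials, called *beads*, and define $Q$ and $\tau=\pm q^m$ as follows.

| Series | Beads ($x\in X$, $y\in Y$) | $Q$ | $\tau$ |
|---|---|---|---|
| $\mathrm{GL}$ | $q^x$ | $q$ | $q^d$ |
| $\mathrm{GU}$ | $(-q)^x$ | $-q$ | $(-q)^m$, with $m$ the order of $-\zeta$ |
| $B,C,D,{}^2D$ | $q^x$ and $-q^y$ | $q^2$ | $q^d$ for $d$ odd, $-q^{d/2}$ for $d$ even |

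In every case $\tau(\zeta)=1$, and adding the relevant hook or cohook replaces a bead $z$ by $\tau z$. As usual, a label may be *padded*, by adding $1$ to all entries and inserting $0$ in each row.

Put $\Pi_n=\prod_{j=1}^n(Q^j-1)$. Put $O_n=\Pi_n/(q^n+\epsilon)$ in types $D_n$ (where $\epsilon=1$) and ${}^2D_n$ (where $\epsilon=-1$), and $O_n=\Pi_n$ otherwise. The degree formulae [Ca, §13.8] say that a label of rank $n$ has degree
$$\operatorname{Deg}\doteq\frac{O_n\prod_{\{z,z'\}\subseteq Z}(z-z')}{q^h\prod_{z\in Z}\Pi_{\deg z}},$$
where the upper product is over pairs of distinct beads, and $h$ depends only on $|Z|$ and the row of the table.

We now recall the blocks and their trees, from Fong and Srinivasan [FS1, FS2]. Let $Z$, of rank $n$, label $\lambda$. Pad it so that it contains the set $R$ of all possible beads of degree less than $m$. Since $\lambda$ is a core or cocore, $Z$ is a disjoint union of *runners* $r,\tau r,\dots,u$, one for each $r\in R$. Let $U$ be the set of their last beads.

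The unipotent characters of $B$ are the $\chi_z$ for $z\in U$, obtained by replacing $z$ with $\tau z$. The tree is a line. The $\chi_z$ for which $z$ has coefficient $+1$ lie on one side of the exceptional vertex, and the others lie on the other side. On each side, $\deg z$ decreases towards the exceptional vertex. If $\lambda$ is a degenerate symbol then $\chi_z=\chi_{-z}$, and there is only one side.

Writing $x=\deg z$, the degree formula gives
$$\frac{\operatorname{Deg}\chi_z}{\operatorname{Deg}\lambda}\doteq\frac{O_{n+m}}{O_n}\cdot\frac{\Pi_x}{\Pi_{x+m}}\cdot\prod_{z'\in Z\setminus\{z\}}\frac{\tau z-z'}{z-z'}.\tag{6.1}$$
In types $D$ and ${}^2D$, the sign in $O_{n+m}$ is $\epsilon$ times the coefficient of $\tau$. The identity holds for any padding in which the bead being moved is present.

**Proposition 6.1.** *Assertion* (M) *holds for classical groups.*

*Proof.* The product in (6.1) telescopes along each runner. A runner from $r$ to $u$ with $k$ beads contributes
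$$\tau^{k-1}\,\frac{\tau z-r}{z-u}\quad\text{if }u\neq z,\qquad\qquad \tau^{k-1}\,\frac{\tau z-r}{(\tau-1)z}\quad\text{if }u=z.$$
Also $\prod_{r\in R}(\tau z/r-1)\doteq\Pi_{x+m}/\Pi_x$, which cancels the middle factor of (6.1). Hence, for some $C',C\in\mathcal F$ independent of $z$,
$$\operatorname{Deg}\chi_z\doteq\frac{C'}{z\prod_{u\in U\setminus\{z\}}(z-u)}\doteq\frac{C}{\prod_{u\in U\setminus\{z\}}(1-z/u)}.$$

At $\zeta$ the members of $U$ take the same values as those of $R$, namely all the $|R|$th roots of unity. If $\chi_u$ is the parent of $\chi_z$, then $z/u$ is a positive power of $q$. Proposition 5.2 now gives $\pi(\chi_z)<\pi(\chi_u)$. ∎

**Proposition 6.2.** *Assertion* (P) *holds for classical groups.*

*Proof.* We apply Lemma 5.3 to the factors of (6.1).

* With $Q^m$ in place of $\tau$ and $w=Q^{j+1}$, it shows that $\pi(\Pi_{j+m}/\Pi_j)$ grows by $2mt\deg Q$ when $j$ grows by $1$.
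* With $w=-\epsilon q^n$, it shows that the extra factor of $O_{n+m}/O_n$ in types $D$ and ${}^2D$ contributes $-2mt$.
* With $w=z/z'$, it shows that each factor of the last product contributes at least $0$, and exactly $2mt$ if $\deg z'\le x$.

Let $\nu$ be the number of beads $z'\ne z$ with $\deg z'\le x$. Let $\iota$ be $1$ in types $D$ and ${}^2D$, and $0$ otherwise. Then
$$\pi(\chi_z)\ge2mt\bigl((n-x)\deg Q-\iota+\nu\bigr).$$

Use the least padding in which the moved bead is present. Then either $x=0$, or the label is reduced and so has all entries at most $n$. In both cases $x\le n$, so the bracket is non-negative except possibly when $\iota=1$ and $x=n$. In that case every bead has degree at most $x$ and $|Z|$ is even, so $\nu\ge1$. ∎

## 7. The Exceptional, Ree and Suzuki Groups

In this section we complete the proof. The trees are those of [Bu, Sh, Ge, Hi, HL, HLM]; they are drawn together in [Cr1]. The degrees are in [Ca, §13.9], with the misprints for ${}^2F_4$ corrected in [Cr1].

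Write $\theta=\mathbf e(1/3)$ and $\xi=\mathbf e(1/8)$, and let $\mathrm{St}$ be the Steinberg character. When $\Phi_r=\Phi_r'\Phi_r''$, the factor $\Phi_r''$ is the one that vanishes at $\mathbf e(1/r)$.

### 7.1 Edges Checked Directly

Table 1 lists the edges for which we check (M) from Definition 1.1. All lie in principal blocks, and each degree shown belongs to a pair of complex conjugate characters. We display $\pi(\chi)$ as the sum of the two terms in the definition.

**Table 1.**

| $G$ | $t$ | $\operatorname{Deg}\chi$, up to a constant | $\pi(\chi)$ | Parent | $\pi$ of parent |
|---|---|---|---|---|---|
| $G_2$ | $1/3$ | $q\Phi_1^2\Phi_2^2$ | $2+1$ | St | $4$ |
| $F_4$ | $1/8$ | $q^4\Phi_1^4\Phi_2^4\Phi_3^2\Phi_6^2$ | $3+2$ | St | $6$ |
| $E_6$ | $1/9$ | $q^7\Phi_1^6\Phi_2^4\Phi_4^2\Phi_5\Phi_8$ | $4+3$ | St | $8$ |
| ${}^2E_6$ | $1/12$ | $q^7\Phi_1^4\Phi_2^6\Phi_4^2\Phi_8\Phi_{10}$ | $3+2$ | St | $6$ |
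| ${}^2B_2$ | $3/8$ | $q\Phi_1\Phi_2$ | $\frac32+\frac12$ | St | $3$ |
| ${}^2G_2$ | $1/4$ | $q\Phi_1\Phi_2\Phi_{12}'$ | $\frac32+\frac12$ | St | $3$ |
| ${}^2G_2$ | $5/12$ | $q\Phi_1\Phi_2\Phi_4$ and $q\Phi_1\Phi_2\Phi_{12}''$ | $\frac52+\frac32$ | St | $5$ |
| ${}^2F_4$ | $1/12$ | $q^4\Phi_1^2\Phi_2^2\Phi_4^2\Phi_8^2$ | $2+1$ | St | $4$ |
| ${}^2F_4$ | $5/24$ | $q^{13}\Phi_1\Phi_2\Phi_4^2\Phi_{12}$ | $\frac{15}2+\frac32$ | St | $10$ |
| ${}^2F_4$ | $5/24$ | $q^4\Phi_1^2\Phi_2^2\Phi_4^2\Phi_8^2$ and $q^4\Phi_1^2\Phi_2^2\Phi_4^2\Phi_{12}\Phi_{24}''$ | $5+3$ | in the row above | $9$ |

For ${}^2E_6$ with $q\equiv1 \pmod 3$, the paper [HL] also allows the parent $\phi_{2,16}''$. This character has degree $q^{25}\Phi_8\Phi_{18}$, so again $\pi=6$.

In ${}^2B_2$ and ${}^2G_2$, any other edge between unipotent characters joins the trivial character to its parent St, and $0<\pi(\mathrm{St})$. There are no edges between unipotent characters in ${}^2E_6$ when $d=1$, or in ${}^2F_4$ when $\ell\mid q^2-1$.

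### 7.2 All Other Edges

In the remaining blocks the degrees have the same form as in Proposition 6.1:
$$\operatorname{Deg}\chi\doteq C\Big/\prod_{\psi\ne\chi}(1-u_\chi/u_\psi).$$
Here $C$ depends only on the block, and the $u_\chi$ are monomials whose values at $\zeta$ are the $e$ distinct $e$th roots of unity. They are the parameters of the cyclotomic Hecke algebra ([BM]; also tabulated in the appendix to [Cr2]). The formula shows that the exponent of $u_\chi$ is a constant minus $(a+A)(\operatorname{Deg}\chi)/e$, which makes the parameters easy to locate on the tree.

Delete from each tree the exceptional vertex and the edges of Table 1. What remains is a union of paths and isolated vertices, whose parameters are recorded in Table 2. An entry $\chi:\omega(v_1,\dots,v_k)$ is a path that starts at $\chi$, runs towards the exceptional vertex, and carries the parameters $\omega q^{v_1},\dots,\omega q^{v_k}$ in that order. We omit $\chi$ if it is trivial and $\omega$ if it is $1$.

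**Table 2.**

| $G$ | $t$ | Paths | Isolated vertices |
|---|---|---|---|
| $G_2$ | $1/3$ | $(2,1,0)$ | $-q,\ -\theta^{\pm1}q$ |
| $G_2$ | $1/6$ | $(2,1,0)$ | $-q,\ \theta^{\pm1}q$ |
| ${}^3D_4$ | $1/12$ | $(6,3,0)$ | $-q^3$ |
| $F_4$ | $1/4$ | $\phi_{2,4}'$ or $\phi_{2,4}'':(6,3,0)$ | $-q^3$ |
| $F_4$ | $1/8$ | $(6,4,3,2,0)$ | $-q^3,\ \pm\mathrm iq^3$ |
| $F_4$ | $1/12$ | $(4,3,2,1,0)$; $\ B_2,1:-(3,2,1)$ | $\pm\mathrm iq^2,\ \theta^{\pm1}q^2$ |
| $E_6$ | $1/2$ | $\phi_{64,4}:(9,0)$ | |
| $E_6$ | $1/3$ | $D_4,1:(8,4,0)$ | |
| $E_6$ | $1/4$ | $\phi_{20,2}:(9,6,3,0)$ | |
| $E_6$ | $1/5$ | $(12,6,4,3,0)$ | |
| $E_6$ | $1/5$ | $\phi_{6,1}:(12,9,8,6,0)$ | |
| $E_6$ | $1/8$ | $(9,6,5,4,3,0)$; $\ D_4,1:-(6,3)$ | |
| $E_6$ | $1/9$ | $(8,6,5,4,3,2,0)$ | $\theta^{\pm1}q^4$ |
| $E_6$ | $1/12$ | $(6,5,4,3,2,1,0)$; $\ D_4,1:-(4,3,2)$ | $\theta^{\pm1}q^3$ |
| ${}^2E_6$ | $1/4$ | $\phi_{4,1}:-(9,3)$; $\ \phi_{4,7}':(6,0)$ | |
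| ${}^2E_6$ | $1/6$ | $\phi_{8,3}':(8,4,0)$ | |
| ${}^2E_6$ | $1/8$ | $-(9,6,5,3)$; $\ \phi_{2,4}'':(6,4,3,0)$ | |
| ${}^2E_6$ | $1/10$ | $(12,6,4,0)$ | $-q^3$ |
| ${}^2E_6$ | $1/10$ | $\phi_{2,4}':(12,8,6,0)$ | $-q^9$ |
| ${}^2E_6$ | $1/12$ | $(6,4,3,2,0)$; $\ \phi_{2,4}':-(5,4,3,2,1)$ | $-\theta^{\pm1}q^3$ |
| ${}^2E_6$ | $1/18$ | $(8,6,4,2,0)$; $\ {}^2A_5,1:-(5,3)$ | $\theta^{\pm1}q^4$ |
| ${}^2F_4$ | $1/12$ | $(8,4,0)$ | $-q^4,\ -\theta^{\pm1}q^4$ |
| ${}^2F_4$ | $1/24$ | $(4,2,0)$; the pair ${}^2B_2,1:\xi^{\pm3}(3,1)$ | $-q^2,\ \pm\mathrm iq^2,\ -\theta^{\pm1}q^2$ |
| ${}^2F_4$ | $5/24$ | $(4,2,0)$; the pair ${}^2B_2,1:\xi^{\pm1}(3,1)$ | $-q^2,\ \pm\mathrm iq^2,\ -\theta^{\pm1}q^2$ |

We need only one feature of this table: along each path the coefficient is constant and the exponent decreases. Proposition 5.2 then gives (M) for every edge of every path.

### 7.3 Non-Negativity

In a principal block $\operatorname{Deg}\lambda=1$. In the other blocks $\operatorname{Deg}\lambda$ is, up to a constant:

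* $q\Phi_4$ for $F_4$;
* $q^4\Phi_2^3\Phi_4\Phi_6$, $\ q^3\Phi_1^2\Phi_3^2$, $\ q^2\Phi_4$ and $q$ for $E_6$, with $d=2,3,4,5$ respectively;
* the same four polynomials evaluated at $-q$ for ${}^2E_6$, with $d=1,6,4,10$ respectively;
* $q\Phi_1\Phi_2$ for ${}^2F_4$.

In each case the tables of degrees show that it divides $\operatorname{Deg}\chi$ for every unipotent $\chi$ in the block. Since $\pi$ is non-negative on polynomials, (P) holds.

Thus (M) and (P) hold for every group under consideration, and Theorem 1.2 follows from Proposition 2.1 and Theorem 3.3. ∎
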